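# Tight bounds for homomorphism testing against an online adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelman, Meir, Nayak and Raskhodnikova test whether $f:G\to H$ is a homomorphism with $O(1/\varepsilon+\log t)$ queries, against an adversary who manipulates $t$ entries per query. They require $t\le c|G|\min\{\varepsilon^2,1/\log^2|G|\}$. We improve both the query bound and the range of $t$ in this theorem. When $G$ or $H$ is abelian, we determine the query complexity and the largest tolerable $t$ for every pair $(G,H)$, up to absolute constants. We also show that, for every $G$ and a suitable $H$, sample-based testing is as hard as generating $G$ by random elements.

## 1. Introduction

### The model

Let $G,H$ be finite groups and $N=|G|$. A function $f:G\to H$ is *$\varepsilon$-far* if it differs from every homomorphism on more than $\varepsilon N$ points. A tester must accept homomorphisms and reject $\varepsilon$-far functions, each with probability at least $2/3$.

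In the online model [KRV], an adversary may erase or corrupt up to $t$ entries after each query. Here $t$ is a positive integer. A *budget-managing* adversary [BKMR] may save manipulations for later.

Call a tester *resilient* if it works against budget-managing erasures and corruptions, and *one-sided* if it never rejects a homomorphism under erasures. Our lower bounds allow two-sided error, and use only erasure adversaries that save nothing. We count queries, not running time.

Write $\Delta=N/t$. Let $d(G)$ be the minimum number of generators of $G$, and $E(G)$ the expected number of uniform elements needed to generate $G$. Logarithms are binary, $1/0=\infty$, and all constants are absolute.

### Previous results

For $\mathbb Z_2^n\to\mathbb Z_2$, Kalemaj, Raskhodnikova and Varma [KRV] proved an $\Omega(\log t)$ lower bound. Ben-Eliezer, Kelman, Meir and Raskhodnikova [BKMR] gave a tester with $O(1/\varepsilon+\log t)$ queries. Arora, Kelman and Meir [AKM] extended it to $t\le c2^n\min\{\varepsilon^2,1/n^2\}$, and proved testing impossible for $t\ge20\varepsilon^22^n$.

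For general groups, the best results I know are those of Kelman, Meir, Nayak and Raskhodnikova [KMNR]:

- Their main theorem gives $O(1/\varepsilon+\log t)$ queries for $t\le cN\min\{\varepsilon^2,1/\log^2N\}$.
- Refining Goldreich and Ron [GR], they use $O(1/\varepsilon+E(G))$ uniform samples for $t\le cN\min\{\varepsilon^2,1/E(G)^2\}$.
- For $\mathbb Z_p^n\to\mathbb Z_p^r$ they use $O(1/\varepsilon+\log_pt)$ queries, with a matching lower bound for $r=1$.

Kelman, Meir and Zheng [KMZ] have since given optimal online testers for Reed–Muller codes. These analyses use a union bound to show that none of the $Q$ queries is manipulated, which requires $tQ^2=O(N)$.

### New results

Let $K$ be the intersection of the kernels of all homomorphisms $G\to H$. Let $\tau(s)$ be the expected number of uniform elements of $G$ needed to generate, together with $K$, a subgroup of order at least $\min\{s,N\}$.

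A uniform element enlarges a proper subgroup with probability at least $1/2$. Hence, if $p$ is the least prime divisor of $N$ and $W\ge1$,
$$\tau(Ws)\le\tau(s)+2\lceil\log_pW\rceil,\qquad \tau(s)\le E(G/K)\le E(G)\le2\log N.\tag{1}$$
In particular, $\tau(t)\le2\lceil\log_pt\rceil$.

**Theorem 1 (all groups).** There is $c>0$ such that for all $G,H$, all $\varepsilon\in(0,1)$ and all
$$t\le cN\min\{\varepsilon^2,\ 1/E(G/K)\},$$
there is a nonadaptive, one-sided, resilient tester with $O(1/\varepsilon+\tau(t))$ queries.

By (1), this contains all three upper bounds of [KMNR]. It replaces $\log^2N$ by $\log N$, and $E(G)^2$ by $E(G)$, in their ranges.

The query bound can also be much smaller, since $\tau(t)\le E(\bar G)$ for every quotient $\bar G$ of order at least $t$. For example, $\tau(t)=O(\sqrt{\log t})$ for unitriangular matrix groups over $\mathbb F_2$. For powers of $A_5$ we get $\tau(t)=O(\log\log t)$, because $A_5^k$ has $O(k^2)$ maximal subgroups.

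The next theorem needs an invariant. Let $B=\bigoplus_i\mathbb Z_{d_i}$ with $d_{i+1}\mid d_i$, and let $r_p=\dim B/pB$. For $\Delta\ge1$ define
$$\kappa(B,\Delta)=\min\Big\{q\in\mathbb Z_{\ge0}:\ \prod_{i>q}d_i\le\Delta^q\ \text{ and }\ p^{\,r_p-q}\le\Delta\text{ for all primes }p\Big\}.$$

**Theorem 2 (tight bounds for each pair).** Suppose $A=G/K$ is abelian, as it is whenever $G$ or $H$ is abelian. Let $H\ne1$, $N\ge40$ and $\varepsilon\le1/20$. Put $t^*=N\min\{\varepsilon^2,1/d(A)\}$.

**(a)** If $t\le ct^*$, the query complexity of resilient testing is $\Theta(1/\varepsilon+\kappa)$, where
$$\kappa=\max\{\kappa(A/mA,\Delta):\ m\text{ is the order of an element of }H\}.$$
If $H$ is abelian, then $\kappa=\kappa(A,\Delta)$, and a nonadaptive one-sided tester attains the bound.

**(b)** If $t\ge64t^*$, no tester exists, whatever its number of queries.

Here are some instances of (a), with $\log^+x=\max\{0,\log x\}$.

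| $G\to H$ | Query complexity |
|---|---|
| $\mathbb Z_p^n\to\mathbb Z_p^r$ | $\Theta(1/\varepsilon+\log_pt)$ |
| $\mathbb Z_4^n\to\mathbb Z_4$ | $\Theta(1/\varepsilon+\log^+(t/2^n))$ |
| $\mathbb Z_{2^n}^n\to\mathbb Z_{2^n}$ | $\Theta(1/\varepsilon+n^2/(n+\log\Delta))$ |

Thus over $\mathbb Z_4^n$, an adversary with $t=\sqrt N$ costs only a constant factor, whereas the earlier bounds give $O(1/\varepsilon+n)$. For Boolean linearity and small constant $\varepsilon$, the largest tolerable $t$ was known to lie between $\Omega(2^n/n^2)$ and $O(2^n)$. It is $\Theta(2^n/n)$.

**Theorem 3 (lower bounds for every domain).** Let $N\ge40$, $\varepsilon\le1/20$ and $H=\mathrm{Sym}(2N^2)$. There is an absolute constant $C$ such that:

**(a)** Every sample-based tester needs $\Omega(E(G))$ samples, even with no adversary. No sample-based tester exists if $t\ge CN\min\{\varepsilon^2,1/E(G)\}$.

**(b)** No tester of any kind exists if $t\ge CN\min\{\varepsilon^2,1/d(G)\}$.

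Solvable groups have $E(G)=O(d(G))$, by Fact A in Section 6. So for every solvable $G$, the range in Theorem 1 is optimal for worst-case $H$.

These theorems address the three questions in [KMNR]. Theorem 1 gives the proposed combination of their two approaches. Theorem 2 gives the requested measure of compatibility between $G$ and $H$ when either is abelian. Theorem 3(a) shows that for every $G$ their sample-based bound is tight for some $H$.

## 2. Testing reduces to decoding

Call an algorithm *$\rho$-spread* if, when run without an adversary, it draws each query with fresh coins uniformly from a set of at least $\rho$ points. The set may depend on the past.

**Lemma 4.** A $\rho$-spread algorithm with at most $Q$ queries reads a manipulated entry with probability at most $Q^2t/\rho$.

*Proof.* Until it reads one, the run agrees with the run without an adversary. Each query is the first to read one with probability at most $Qt/\rho$. ∎

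A *decoder* $D$ is a randomized procedure that receives $a\in G$, queries $f$, and outputs $D(a)\in H$. It may also raise a *flag*, with probability at most $1/400$. It is *correct for* a homomorphism $h$ if, when $f=h$, every unflagged output equals $h(a)$. Nothing is required of its outputs on other functions.

We use the following theorem, valid for all finite groups [BLR, BCLR]: if $\Pr[g(x)g(y)\ne g(xy)]=\delta<1/6$, then $g$ is within distance $2\delta$ of a homomorphism.

**Lemma 5.** A $q$-query decoder $D$ yields an algorithm with $Q=200(4q+\lceil3/\varepsilon\rceil)$ queries that behaves as follows when there is no adversary. It always accepts homomorphisms for which $D$ is correct, and it rejects every $\varepsilon$-far function with probability at least $0.9$. If $D$ is $\rho$-spread and $\rho\le N$, so is the algorithm.

*Proof.* Put $k=\lceil3/\varepsilon\rceil$. A round consists of two checks, with independent coins for each call to $D$.

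1. Choose uniform $x,y$, and check that $D(x)D(y)=D(xy)$.
2. Query uniform $x_1,\dots,x_k$. Choose uniform $s\in\{0,1\}^k$, and check that
$$f(x_1)^{s_1}\cdots f(x_k)^{s_k}=D(x_1^{s_1}\cdots x_k^{s_k}).$$

The round rejects if a check fails and no flag is raised. Run 200 rounds, and reject if any round does. Only soundness needs proof.

Let $f$ be $\varepsilon$-far, and let $\mu$ be the failure probability of check 1. Suppose $\mu<1/40$. Let $g(a)$ be a most likely value of $D(a)$.

Given $xy=a$, the two sides of check 1 are independent. So they agree with probability at most $\Pr[D(a)=g(a)]$. Hence $\Pr[D(a)\ne g(a)]\le\mu$ for uniform $a$, and therefore $\Pr[g(x)g(y)\ne g(xy)]\le4\mu$. It follows that some homomorphism $h$ satisfies
$$\Pr[D(a)\ne h(a)]\le9\mu<9/40.$$

We now use the random subproduct argument of Babai, Luks and Seress. With probability at least $1-e^{-3}$, some $j$ has $f(x_j)\ne h(x_j)$. Take the last such $j$, and fix all bits other than $s_j$. The equality $\prod f(x_i)^{s_i}=\prod h(x_i)^{s_i}$ cannot hold for both values of $s_j$.

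So these two products differ with probability at least $(1-e^{-3})/2>19/40$, and they differ only if $s\ne0$. For each $s\ne0$, the point $\prod x_i^{s_i}$ is uniform. Thus check 2 fails with probability at least $19/40-9/40$.

Whatever $\mu$ is, a round therefore rejects with probability at least $1/40-4/400=3/200$. All rounds accept with probability at most $e^{-3}<0.1$. ∎

Make this algorithm accept whenever it sees an erasure. By Lemma 4, if
$$5Q^2t\le\rho\le N,\tag{2}$$
the adversary adds at most $0.2$ to its error. If $D$ is also correct for all homomorphisms, we obtain a one-sided resilient tester.

## 3. Proof of Theorem 1

For the largest $t$, the tester must tolerate manipulated answers. We modify the learn-and-test method of [GR] by learning robustly and drawing the test points first.

We use the fact that a finite group $\Gamma$ has at most $n^{E(\Gamma)+4}$ maximal subgroups of index $n$. This is due to Lubotzky [Lub]; see [LM, Theorem 1.1] for this form.

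**Lemma 6.** Put $E=E(G/K)$. For $t$ as in Theorem 1, there is a one-sided resilient tester that uses $O(1/\varepsilon+E)$ uniform samples.

*Proof.* Put $k=\lceil3/\varepsilon\rceil$ and $m=40\lceil E+1\rceil$. Query uniform $z_1,\dots,z_k$, and then uniform $x_1,\dots,x_m$. Ignore erased answers. Accept if some homomorphism contradicts none of the answers at the $z_j$ and at most $m/40$ of those at the $x_i$. This tester is one-sided.

Let $\mathcal E_1$ be the event that no answer at a $z_j$, and at most $m/40$ answers at the $x_i$, are manipulated. By Markov's inequality, it fails with probability at most
$$k^2t/N+40(k+m)t/N\le0.1,$$
if $c$ is small. On $\mathcal E_1$, homomorphisms are accepted.

Let $\mathcal E_2$ be the event that every $0.9m$ of the $x_i$ generate $G/K$. Since $\binom m{m/10}\le2^{0.47m}$, a union bound over maximal subgroups shows that it fails with probability at most
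$$\sum_{n\ge2}n^{E+4}\,2^{0.47m}\,n^{-0.9m}\le\sum_{n\ge2}n^{-13}<0.01.$$

On $\mathcal E_2$, at most one homomorphism disagrees with the original $f$ on at most $m/20$ of the $x_i$. If it exists, it depends only on $f$ and the $x_i$, so it is independent of the $z_j$. If $f$ is $\varepsilon$-far, it agrees with $f$ at every $z_j$ with probability at most $e^{-3}$.

On $\mathcal E_1\cap\mathcal E_2$, acceptance requires this agreement. So $f$ is accepted with probability at most $0.11+e^{-3}<1/3$. ∎

*Proof of Theorem 1.* Put $M=\tau(t)+1/\varepsilon$, $W=C_1M^2$ and $\rho=Wt$, where $C_1$ is a large constant. By (1), $\tau(\rho)=O(M\log C_1)$.

If $\rho>N$, then $E(G/K)=\tau(\rho)$, and Lemma 6 suffices.

Otherwise, decode $a$ as follows. Query $m=\lceil400\tau(\rho)\rceil$ uniform points, and let $U=\langle K,x_1,\dots,x_m\rangle$. Raise the flag if $|U|<\rho$. By Markov's inequality, this has probability at most $1/400$.

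If there is no flag, choose $u\in U$ uniformly and find a word $w$ with $u\in w(x_1,\dots,x_m)K$. Query $au$, and output
$$f(au)\,w(f(x_1),\dots,f(x_m))^{-1}.$$
This decoder is $\rho$-spread and correct for every homomorphism. Lemma 5 gives $Q=O(M\log C_1)$, so (2) holds when $C_1$ is large. ∎

## 4. The upper bound in Theorem 2

We write $A$ and its quotients additively. To see the idea, take $G=\mathbb Z_4^n$. Query a uniform $y\in a+2G$, and then a uniform solution $z$ of $2z=a-y$. Each query has $2^n$ possibilities, and $h(a)=h(y)h(z)^2$. In general we follow a longer chain of multiples.

A $j$-generated abelian group has at most $p^j$ subgroups of index $p$. Hence
$$\Pr[j+10\text{ uniform elements fail to generate it}]\le\sum_pp^{-10}<1/400.\tag{3}$$
In particular $E(A)=O(d(A))$, so Lemma 6 applies after decreasing $c$. Put $M=\kappa+1/\varepsilon$ and $W=C_1M^2$.

**Case 1: $\Delta<W^2$.** If $A\ne0$, choose a prime $p$ with $\dim A/pA=d(A)$. Since $A$ embeds in a power of $H$, the group $H$ has an element of order $p$. So $p^{d(A)-\kappa}\le\Delta$, which gives $d(A)\le\kappa+2\log W=O(M)$. Lemma 6 suffices.

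**Case 2: $\Delta\ge W^2$.** Put $\Lambda=\Delta/W\ge\sqrt\Delta$. Fix an element order $m$ of $H$, and let $d_1,d_2,\dots$ be the invariant factors of $A/mA$. We build a decoder $D_m$ that is correct for all homomorphisms factoring through $A/mA$.

Put $j=\kappa+\lceil\log W\rceil$, and query uniform $x_1,\dots,x_{j+10}$. Raise the flag unless their projections generate $\bigoplus_{i\le j}\mathbb Z_{d_i}$. By (3), the flag has probability below $1/400$.

Suppose there is no flag. Let $B$ be the quotient of $A/mA$ by the images of the $x_i$. It is a quotient of $\bigoplus_{i>j}\mathbb Z_{d_i}$. By the definition of $\kappa$,
$$|B|\le\Delta^\kappa\le\Lambda^{2\kappa},\qquad [B:pB]\le\Lambda\quad\text{for every prime }p.$$

Take a shortest chain $1=n_0\mid n_1\mid\dots\mid n_s$ with $n_sB=0$ and $[n_{i-1}B:n_iB]\le\Lambda$ for all $i$. Such a chain exists, because $[nB:pnB]\le[B:pB]$. By minimality, any two consecutive indices have product greater than $\Lambda$. Thus $\Lambda^{\lfloor s/2\rfloor}\le|B|$, and so $s\le4\kappa+1$.

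Let bars denote images in $B$, and put $b_0=\bar a$. For $i=1,\dots,s$, given $b_{i-1}\in n_{i-1}B$, query a uniform $y_i\in G$ subject to
$$b_i:=b_{i-1}-n_{i-1}\bar y_i\in n_iB.$$
The admissible points form a fibre of a surjective homomorphism $G\to n_{i-1}B/n_iB$. So there are at least $N/\Lambda=Wt$ of them.

Since $b_s=0$, there are integers $c_l$ such that $a=\sum_in_{i-1}y_i+\sum_lc_lx_l$ holds in $A/mA$. Output
$$\prod_if(y_i)^{n_{i-1}}\prod_lf(x_l)^{c_l}.$$
This decoder is correct as claimed and is $Wt$-spread. It makes $O(M\log C_1)$ queries. So (2) holds for large $C_1$, even if the tester makes ten more uniform queries.

If $H$ is abelian, let $m$ be its exponent. Then $mA=0$, and Lemma 5 finishes the proof. This $m$ attains the maximum defining $\kappa$, since passing to a quotient cannot increase invariant factors.

For general $H$, first query ten uniform points. Let $m$ be the least common multiple of the orders of the answers. Reject if $H$ has no element of order $m$. Otherwise apply Lemma 5 to $D_m$.

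Soundness holds for every $m$. If $f$ is a homomorphism, its image is abelian, so $m$ is an element order. For each prime $p$ dividing $|f(G)|$, the elements of $f(G)$ whose order has non-maximal $p$-part form a subgroup of index at least $p$. So, except with probability $\sum_pp^{-10}<1/400$, the number $m$ is the exponent of $f(G)$, and $D_m$ is correct for $f$. The total error is below $1/3$. ∎

## 5. The lower bounds in Theorem 2

Throughout Sections 5 and 6, we assume $N\ge40$, $\varepsilon\le1/20$ and $H\ne1$.

Distinct homomorphisms agree on a proper subgroup. So changing a homomorphism at more than $\varepsilon N$ and at most $N/4$ points gives an $\varepsilon$-far function.

### Three tools

The first tool is the argument of [AKM].

**Lemma 7.** If a $q$-query tester exists, then $q\ge1/(12\varepsilon)$ and $t<64\varepsilon^2N$.

*Proof.* Let $R$ be a random sequence of $s=\lfloor\varepsilon N\rfloor+1\le N/4$ distinct points. Compare the trivial homomorphism with a function differing from it exactly on $R$. In both cases the adversary erases $R$ in order, $t$ points at a time.

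The two runs agree until an unerased point of $R$ is queried. This can happen only in the first $\lceil s/t\rceil$ queries. Condition on the coins, on the points erased so far, and on there being no earlier hit. The rest of $R$ is then uniform among at least $N-2s\ge N/2$ points. A tester therefore needs
$$\min\{q,\lceil s/t\rceil\}\cdot2s/N\ge1/3.$$
This fails if $s=1$. Otherwise $s\le2\varepsilon N$, so $4\varepsilon q\ge1/3$ and $8\varepsilon^2N/t+4\varepsilon\ge1/3$. Both claims follow. ∎

All remaining adversaries are deterministic and depend only on the queries. The *trace* of a run is the sequence $(x_1,\dots,x_j)$ of distinct points that received unerased answers. The first query is never erased, so the adversary has no control over $x_1$.

Let $R\subseteq G$ be a uniform set of size $\lfloor N/8\rfloor$, and let $p$ be an independent auxiliary random variable. Suppose we have a random homomorphism $h$, independent of both. Suppose also that for each $R,p$ we have a random function $f_{R,p}$ that differs from some homomorphism exactly on $R$.

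Call a trace *hidden for $p$* if, for every $R\not\ni x_1$, the tuples $(h(x_i))_i$ and $(f_{R,p}(x_i))_i$ have the same distribution.

**Lemma 8.** Fix an algorithm and an adversary. If the trace on input $h$ is hidden for $p$ with probability at least $7/8$, then the algorithm is not a tester.

*Proof.* Fix the coins, $R$ and $p$. A possible transcript occurs exactly when the input takes the recorded values on its trace. If that trace is hidden and $x_1\notin R$, the transcript is equally likely under $h$ and $f_{R,p}$. So a tester would accept the $\varepsilon$-far function $f_{R,p}$ with probability at least $2/3-1/8-1/8>1/3$. ∎

**Lemma 9.** Let $X:G^q\to[0,\infty)$, and let $\Phi(x_1,\dots,x_j)$ be its mean over uniform $x_{j+1},\dots,x_q$. An adversary can ensure that every trace of length $j\le q$ satisfies
$$\Phi(x_1,\dots,x_j)\le\Delta^{j-1}\Phi(x_1).$$

*Proof.* Whenever the trace grows to a sequence $\mathbf x$ of length less than $q$, erase every $y$ with $\Phi(\mathbf x,y)>\Delta\Phi(\mathbf x)$. By Markov's inequality, there are at most $N/\Delta=t$ such points. ∎

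An adversary can also *fill*, that is, spend its unused budget on unerased points in a fixed order. Then every trace has length at most $\lceil\Delta\rceil$, however many queries are made.

### The lower bound in part (a)

Suppose a $q$-query tester exists. By Lemma 7, $q\ge1/(12\varepsilon)$ and $\Delta>2$. Fix an element order $m$ of $H$. Let $B=A/mA$, with invariant factors $d_i$ and ranks $r_p$. We show that $\kappa(B,\Delta)\le8q$.

Identify a cyclic subgroup of $H$ of order $m$ with $\frac1m\mathbb Z/\mathbb Z$. Let $h$ be a uniform character $B\to\mathbb Q/\mathbb Z$, viewed as a homomorphism $G\to H$. For a prime $p\mid m$, put
$$f_{R,p}=h+\tfrac1p\mathbf 1_R.$$

Call $(x_1,\dots,x_j)$ *$p$-free* if every relation $\sum a_i\bar x_i=0$ in $B$ has $p\mid a_i$ for all $i\ge2$. Suppose this holds and $x_1\notin R$. Then $\bar x_i\mapsto\mathbf 1_R(x_i)/p$ defines a character of a subgroup of $B$, which extends to $B$. Adding this character preserves the distribution of $h$. So $p$-free traces are hidden for $p$.

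**Claim 1.** $p^{r_p-q}\le\Delta$ for every prime $p$.

Suppose this fails for some $p$. Whenever the trace grows, erase the preimage of $pB+\langle\bar x_1,\dots,\bar x_j\rangle$, following the strategy of [KRV]. This set has at most $Np^{q-r_p}<t$ points.

Each $\bar x_i$ with $i\ge2$ then lies outside the span of its predecessors in $B/pB$. So every trace is $p$-free, contradicting Lemma 8.

**Claim 2.** $I:=\prod_{i>2q}d_i\le\Delta^{8q}$.

Suppose not. For $p\mid I$, let $I_p$ be the $p$-part of $I$. Fix $x_1$, and choose $x_2,\dots,x_q$ uniformly. Whether the sequence is $p$-free depends only on its $p$-primary components. So these events are independent for different $p$.

If the sequence is not $p$-free, then for some $i\ge2$ the $p$-component of $\bar x_i$ lies in the subgroup generated by the other $q-1$ such components. The invariant factors of a subgroup divide those of the group. So this subgroup has index at least
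$$\prod_{l\ge q}(d_l)_p\ge p^{q+1}I_p$$
in the $p$-primary part of $B$. Therefore
$$\Pr[\text{not $p$-free}]\le\frac{q-1}{p^{q+1}I_p}\le\frac1{p^2I_p}.$$

Let $X$ be the product of $I_p$ over the primes $p\mid I$ for which the sequence is not $p$-free. By independence, for every $x_1$,
$$\Phi(x_1)\le\prod_p(1+p^{-2})<2.$$

Apply Lemma 9. A sequence that is not $p$-free has no $p$-free extension. So every trace $\mathbf x$ satisfies
$$\prod_{p\,:\ \mathbf x\text{ is not $p$-free}}I_p\ \le\ \Phi(\mathbf x)\ \le\ \Delta^q\ <\ I^{1/8}.$$
Choose $p$ with probability $\log I_p/\log I$. Then every trace is $p$-free with probability at least $7/8$, contradicting Lemma 8.

The two claims give $\kappa(B,\Delta)\le8q$. ∎

### Part (b)

By Lemma 7, we may assume $t<64\varepsilon^2N$. Then $\Delta>2$ and $d(A)\ge64\Delta$. Choose a prime $p$ with $\dim A/pA=d(A)$, and put $m=p$ and $q=\lceil\Delta\rceil$. Then $p^{r_p-q}>\Delta$.

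Use the adversary of Claim 1, and fill. Every trace has length at most $q$ and is $p$-free. By Lemma 8, no tester exists. ∎

## 6. Proof of Theorem 3

### Two facts from group theory

Both facts depend on the classification of finite simple groups.

For a non-abelian chief factor $V$ of $G$, let $k_V$ count the factors isomorphic to $V$ in a chief series. Let $\ell(V)$ be the least degree of a faithful transitive action of $V$. Put $\beta=\max_V\log k_V/\log\ell(V)$, with $\beta=0$ if $G$ is solvable.

**Fact A** (Jaikin-Zapirain and Pyber [JP, Theorem 1]). $E(G)=O(d(G)+\beta)$.

Their theorem uses a parameter $\mathrm{rk}_V(G)\le k_V$ in place of $k_V$. It bounds the number $\nu(G)$ of samples that generate $G$ with probability at least $1/e$. Sampling in blocks gives $E(G)\le e\,\nu(G)$.

**Fact B.** If $d=d(G)\ge3$, then $G$ has a quotient
$$L_k=\{(l_1,\dots,l_k)\in L^k:\ l_1V=\dots=l_kV\},$$
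where $V$ is the unique minimal normal subgroup of $L$, and one of the following holds:

1. $V$ is abelian, $L=V\rtimes T$, and $k\ge(d-3)n$. Here $n$ is the dimension of $V$ over the field $F=\mathrm{End}_T(V)$.
2. $V$ is non-abelian and $k\ge|V|^{d-4}$.

This is a standard consequence of Dalla Volta and Lucchini [DVL, Theorems 1.4 and 2.7], who provide such a quotient with $d(L_k)=d>d(L)$. In the abelian case their formula gives $k>(d-2)n-\dim_FH^1(T,V)$, and $\dim_FH^1(T,V)<n$ by [AG]. For non-abelian $V=S^r$, their formula and [DL] give
$$k>\tfrac{53}{90}\,|V|^{d-1}/|C_{\mathrm{Aut}V}(L/V)|.$$
The denominator is at most $r|V||\mathrm{Out}\,S|\le|V|^2$.

### Hiding changes in a symmetric group

Let $P$ be $\mathbb Z_2$ or a quotient of $G$. Since $|G\times P|$ divides $2N^2$, there is an embedding $\lambda:G\times P\to H$ whose image acts freely.

Fix a homomorphism $\phi:G\to P$ and an element $z\ne1$ of $P$. For uniform $\sigma\in H$, put
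$$h(x)=\sigma\lambda(x,\phi(x))\sigma^{-1},\qquad f_R(x)=\sigma\lambda\big(x,z^{\mathbf 1_R(x)}\phi(x)\big)\sigma^{-1}.$$
These functions differ exactly on $R$.

Call $(x_1,\dots,x_j)$ *flexible* if, for every $b\in\{0,1\}^j$ with $b_1=0$, some homomorphism $\psi:\langle x_1,\dots,x_j\rangle\to P$ has $\psi(x_i)=z^{b_i}\phi(x_i)$ for all $i$. Prefixes of flexible sequences are flexible.

Flexible traces are hidden. Indeed, $u\mapsto\lambda(u,\psi(u))$ and $u\mapsto\lambda(u,\phi(u))$ are free actions of the same group on the same set. So they are conjugate in $H$, and the uniform $\sigma$ absorbs the conjugation. Note that $\psi$ need not extend to $G$.

### Groups with many generators

**Lemma 10.** Let $d=d(G)$ exceed a sufficiently large constant $d_0$, and put $q=\lfloor d/4\rfloor$. Then there is no sample-based tester with at most $q$ samples. If $\lceil\Delta\rceil\le q$, there is no tester at all.

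*Proof.* In each case of Fact B we take $P=L$ and $1\ne z\in V$. We make the trace flexible with probability at least $7/8$ and apply Lemma 8. For the second assertion the adversary fills, so traces have length at most $q$.

*Case 1.* Here $L_k=V^k\rtimes T$. Write the image of $x$ as $(v(x),\pi(x))$, and view $v(x)$ as an $n\times k$ matrix over $F$. Every $w\in F^k$ gives a homomorphism $x\mapsto(v(x)w,\pi(x))$ into $L$. Let $\phi$ be the one with $w=0$.

For $2\le i\le q$, call $x_i$ *fresh* if the rows of $v(x_i)$ are linearly independent modulo the rows of the earlier matrices. If all these points are fresh, the system $v(x_i)w=b_iz$ is solvable whenever $b_1=0$. So the sequence is flexible.

At each step, the fraction of points that are not fresh is at most
$$|F|^{qn-k}\le2^{q+3-d}\le1/(8d).$$
Thus $q$ uniform samples are flexible with probability at least $7/8$. An adversary with $\Delta\le q$ can erase all points that are not fresh.

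*Case 2.* Let $\pi_1,\dots,\pi_k:G\to L$ be the coordinate maps. For each $x$, the elements $\pi_i(x)$ take at most $|V|$ values. So for at least $15/16$ of the indices $i$, the value $\pi_i(x)$ occurs at least $k/(16|V|)$ times.

By averaging, we can fix $i_0$ such that, with probability at least $15/16$ over the tester's first query, the set
$$J=\{i\ne i_0:\ \pi_i(x_1)=\pi_{i_0}(x_1)\}$$
has size at least $k/(16|V|)-1\ge|V|^{d-6}$. Take $\phi=\pi_{i_0}$.

Fix such an $x_1$, and choose $x_2,\dots,x_q$ uniformly. The elements $\pi_i(x_l)\phi(x_l)^{-1}$, for $i\in J$ and $l\ge2$, are independent and uniform in $V$. So each $\pi_i$ with $i\in J$ independently realizes a given pattern $b$ with probability at least $|V|^{-q}$. Hence
$$\Pr[\text{not flexible}]\le2^q\exp(-|V|^{d-6-q})<d^{-q}\le1/16.$$
This handles uniform samples.

For the adversary, apply Lemma 9 with $X$ the indicator of not being flexible. For such an $x_1$, every trace has $\Phi<1$, since $\Delta\le d$. It is therefore flexible. ∎

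Part (b) of Theorem 3 follows. If $d\le d_0$, then for large $C$ the hypothesis gives $t\ge64\varepsilon^2N$, and Lemma 7 applies. If $d>d_0$, it gives either $t\ge64\varepsilon^2N$ or $\lceil\Delta\rceil\le q$.

### Groups with many non-abelian chief factors

**Lemma 11.** There is a constant $C_2\ge1$ with the following property. Let $V=S^r$, with $S$ non-abelian simple. Then there are a subgroup $\hat B\le\mathrm{Aut}\,V$ and a surjective homomorphism $\hat\chi:\hat B\to\mathbb Z_2$ such that
$$\ker\hat\chi\cdot\mathrm{Inn}\,V=\mathrm{Aut}\,V,\qquad[\mathrm{Aut}\,V:\ker\hat\chi]\le\ell(V)^{C_2}.$$

*Proof.* We first find $B\le\mathrm{Aut}\,S$ of index $\ell(S)^{O(1)}$ with $BS=\mathrm{Aut}\,S$, together with a homomorphism $\chi:B\to\mathbb Z_2$ that is nontrivial on $B\cap S$.

Suppose $\mathrm{Aut}\,S$ acts on a graph with at least one edge, and $S$ is transitive on ordered pairs of adjacent vertices. Then we can let $B$ be the stabilizer of an edge, and let $\chi$ record whether its ends are swapped. The index of $B$ is the number of edges. We use the following graphs; see [KL, Chapters 2 and 5] for the automorphism groups and minimal degrees.

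- **Alternating groups $A_n$, $n\ge7$.** Use the complete graph on $n$ vertices.
- **Classical groups of dimension $n\ge13$.** Let the natural module be over a field of size $u$. In the symplectic, unitary and orthogonal cases, use the singular points, adjacent when not perpendicular. In the linear case, use incident point–hyperplane pairs, adjacent when neither point lies on the other pair's hyperplane. There are at most $u^{4n}$ edges, and $\ell(S)\ge u^{n/2}$.
- **Other groups of Lie type, including $A_5$ and $A_6$ but not the Tits group.** Use the Sylow subgroups for the defining characteristic, adjacent when they intersect trivially. By the Bruhat decomposition, these pairs form one $S$-orbit, that of the longest Weyl element. The rank is bounded, so there are at most $|S|\le\ell(S)^{O(1)}$ edges.

The sporadic groups and the Tits group remain. There are finitely many, and each has $|\mathrm{Out}\,S|\le2$. Let $B$ be a Sylow 2-subgroup of $\mathrm{Aut}\,S$. It is not cyclic, so it has at least four homomorphisms to $\mathbb Z_2$. At most two of them vanish on $B\cap S$. Let $\chi$ be another.

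Now $\mathrm{Aut}\,V=\mathrm{Aut}\,S\wr\mathrm{Sym}(r)$. Take $\hat B=B\wr\mathrm{Sym}(r)$, and let $\hat\chi$ be the sum of $\chi$ over the $r$ coordinates. Since $\ker\chi\cdot S=\mathrm{Aut}\,S$, the first assertion holds. The index of $\ker\hat\chi$ is $\ell(S)^{O(r)}$.

It remains to show that $\ell(V)\ge\ell(S)^{r/2}$. Let $U\le S^r$ be core-free. Project $U$ to the set of coordinates onto which it surjects. By Scott's lemma, the image is a product of some number $a$ of full diagonal subgroups. So $U$ has exactly $a$ composition factors isomorphic to $S$.

No diagonal occupies a single coordinate. Otherwise deleting that coordinate would lose a composition factor $S$, so $U$ would contain that copy of $S$. Hence $a\le r/2$.

Filtering $U$ by coordinates gives $r$ quotients, each a subgroup of $S$, and at most $a$ of them equal $S$. So $[S^r:U]\ge\ell(S)^{r-a}\ge\ell(S)^{r/2}$. ∎

*Proof of Theorem 3(a).* A tester needs at least one sample. By Fact A and Lemma 10, it suffices to prove an $\Omega(\beta)$ lower bound when $\beta$ exceeds a large constant.

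Let $V$ attain $\beta$, and put $k=k_V=\ell(V)^\beta$. List the factors isomorphic to $V$ in a chief series from the top down, as $X_1/Y_1,\dots,X_k/Y_k$. Conjugation gives homomorphisms $\gamma_i:G\to\mathrm{Aut}\,V$. Define $\chi_i=\hat\chi\circ\gamma_i$ on the subgroup $\gamma_i^{-1}(\hat B)$, and put $\chi_i=*$ elsewhere.

Let $x\in G$ be uniform. The coset $xX_i$ determines $\chi_1(x),\dots,\chi_{i-1}(x)$. Given that coset, $\gamma_i(x)$ is uniform in a coset of $\mathrm{Inn}\,V$. By Lemma 11, $\chi_i(x)$ then takes each of the values $0,1$ with probability exactly
$$\theta=1/[\mathrm{Aut}\,V:\ker\hat\chi]\ge\ell(V)^{-C_2}.$$
In particular, the $\chi_i(x)$ are independent.

Take $q=\lfloor\beta/(2C_2)\rfloor$ uniform samples, so that $k\theta^q\ge\sqrt k$. The probability that some pattern in $\{0,1\}^q$ is realized by no $\chi_i$ is at most
$$2^q(1-\theta^q)^k\le2^\beta\exp(-5^{\beta/2})\le1/8.$$
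If $\chi_i$ realizes a pattern, it is a homomorphism on the subgroup generated by the samples. So the samples are flexible with probability at least $7/8$, for $P=\mathbb Z_2$ and trivial $\phi$. Lemma 8 gives the $\Omega(\beta)$ bound.

Finally, suppose a sample-based tester tolerates $t$ erasures per query. By Lemma 7, $t<64\varepsilon^2N$ and $\Delta>2$. Simulating an adversary that only fills gives a tester with $\lceil\Delta\rceil$ samples and no adversary. Thus $\Delta=\Omega(E(G))$. ∎

## 7. What remains open

When $G/K$ is non-abelian, we do not determine the query complexity of each pair $(G,H)$. For non-solvable $G$, worst-case $H$ and unrestricted testers, our bounds on the largest tolerable $t$ differ by a factor $O(E(G)/d(G))$.

## References

- [AG] M. Aschbacher, R. Guralnick. Some applications of the first cohomology group. *J. Algebra* 90 (1984).
- [AKM] V. Arora, E. Kelman, U. Meir. On optimal testing of linearity. arXiv:2411.14431.
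- [BCLR] M. Ben-Or, D. Coppersmith, M. Luby, R. Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. *Random Structures & Algorithms* 32 (2008).
- [BKMR] O. Ben-Eliezer, E. Kelman, U. Meir, S. Raskhodnikova. Property testing with online adversaries. ITCS 2024; arXiv:2311.16566.
- [BLR] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *JCSS* 47 (1993).
- [DL] E. Detomi, A. Lucchini. Probabilistic generation of finite groups with a unique minimal normal subgroup. *J. London Math. Soc.* 87 (2013).
- [DVL] F. Dalla Volta, A. Lucchini. Finite groups that need more generators than any proper quotient. *J. Austral. Math. Soc.* 64 (1998).
- [GR] O. Goldreich, D. Ron. On sample-based testers. *ACM Trans. Comput. Theory* 8 (2016).
- [JP] A. Jaikin-Zapirain, L. Pyber. Random generation of finite and profinite groups and group enumeration. *Ann. of Math.* 173 (2011).
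- [KL] P. Kleidman, M. Liebeck. *The Subgroup Structure of the Finite Classical Groups*. Cambridge University Press, 1990.
- [KMNR] E. Kelman, U. Meir, D. Nayak, S. Raskhodnikova. Homomorphism testing with resilience to online manipulations. arXiv:2511.23363.
- [KMZ] E. Kelman, U. Meir, K. Z. Zheng. Optimal testing of Reed–Muller codes with an online adversary. arXiv:2605.22813.
- [KRV] I. Kalemaj, S. Raskhodnikova, N. Varma. Sublinear-time computation in the presence of online erasures. *Theory of Computing* 19 (2023).
- [LM] A. Lucchini, M. Moscatiello. Generation of finite groups and maximal subgroup growth. *Adv. Group Theory Appl.* 9 (2020).
- [Lub] A. Lubotzky. The expected number of random elements to generate a finite group. *J. Algebra* 257 (2002).
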